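\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\Q{{\mathcal Q}}
\newcommand\g{{\mathfrak g}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}

\title[CR-flat rigid Levi degenerate hypersurfaces]{The complex Monge equation\\ and the classification of\\ CR-flat rigid Levi degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{I3} A.~Isaev derived the zero CR-curvature equations for 2-nondegenerate tubes of Levi rank 1 in $\CC^3$ and began the study of their rigid counterparts. We prove that for an arbitrary rigid hypersurface of this kind the complex Monge equation alone forces the CR-curvature to vanish. We also classify all smooth CR-flat rigid germs up to rigid equivalence, giving a closed-form equation for each of them, and determine which of them admit an algebraic or a rational graphing function. Exactly one germ admits a rational one, which answers a question of Isaev in the negative.
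\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The present paper builds on A.~Isaev's articles \cite{I3, I4} and keeps their terminology. The basic notions of CR-geometry that we need can be found in \cite[Section 2]{I1}. All hypersurfaces and maps are $C^\infty$-smooth.

A hypersurface in $\CC^3$ is \emph{rigid} if it is a graph
\begin{equation}
\Re z_3=F(z_1,\bar z_1,z_2,\bar z_2)\label{rigideq}
\end{equation}
over a domain in $\CC^2$. It is a \emph{tube} if $F$ depends only on $\Re z_1$, $\Re z_2$. Germs of rigid hypersurfaces, translated to the origin, are compared by means of \emph{rigid equivalences}, that is, local biholomorphisms fixing 0 and having the form
$$
(z_1,z_2,z_3)\mapsto\bigl(f_1(z_1,z_2),\,f_2(z_1,z_2),\,\lambda z_3+f_3(z_1,z_2)\bigr),\quad\lambda\in\RR^*.
$$

Let ${\mathfrak C}_{2,1}$ be the class of connected 5-dimensional 2-nondegenerate CR-hypersurfaces whose Levi form has rank 1 everywhere. CR-curvature for this class was defined in \cite{IZ}. It vanishes, and the manifold is called \emph{CR-flat}, exactly when the manifold is locally CR-equivalent to the tube over the future light cone
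$$
M_0:\quad \Re z_3=\sqrt{(\Re z_1)^2+(\Re z_2)^2}.
$$
The best-known rigid realization of $M_0$ is (see \cite{GM}, \cite{FK})
\begin{equation}
\Re z_3=\frac{|z_1|^2+\Re(z_1^2\bar z_2)}{1-|z_2|^2}.\label{gm}
\end{equation}
We are concerned with the following problem, raised in \cite{I3, I4}:
\begin{itemize}
\item[$(*)$] find, up to rigid equivalence, all CR-flat rigid germs in ${\mathfrak C}_{2,1}$.
\end{itemize}

One may assume that $F_{1\bar 1}>0$, where subscripts denote derivatives with respect to $z_j$, $\bar z_j$. Put $S:=(F_{1\bar2}/F_{1\bar1})_1$ and consider the \emph{complex Monge equation}
\begin{equation}
9F_{1111\bar1}(F_{1\bar1})^2-45F_{111\bar1}F_{11\bar1}F_{1\bar1}+40(F_{11\bar1})^3=0\label{monge}
\end{equation}
and the conditions
\begin{equation}
S_1=0,\quad S_{\bar 1}=0.\label{scond}
\end{equation}
By \cite[Theorem 1.1]{I3}, a tube in ${\mathfrak C}_{2,1}$ is CR-flat if and only if \eqref{monge} and \eqref{scond} hold. By \cite{I2}, for tubes \eqref{scond} follows from \eqref{monge}. Both proofs rest on a parametrization of the solutions of the real homogeneous Monge-Amp\`ere equation that is unavailable in the rigid case (see \cite[Remark 5.3]{I3}). For rigid hypersurfaces, \cite{I3} obtains CR-flatness from \eqref{monge} only under the extra hypothesis \eqref{scond}. Our first result removes this hypothesis.

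\begin{theorem}\label{flatness}
Let $M\in{\mathfrak C}_{2,1}$ be a rigid hypersurface given by \eqref{rigideq}, with $F_{1\bar1}>0$. If $F$ satisfies the complex Monge equation \eqref{monge}, then $M$ is CR-flat.
\end{theorem}

One cannot prove this by deducing \eqref{scond} as in the tube case. Indeed, the proof uncovers a solution of \eqref{monge} that violates \eqref{scond} in all rigid coordinates. It is given by the hypersurface
\begin{equation}
M_*:\quad \Re\Bigl[\bigl(1+z_1(z_2+\bar z_2)\bigr)e^{-i(z_3+\bar z_3)}\Bigr]=1,\quad |1+z_1(z_2+\bar z_2)|>1.\label{exceptional}
\end{equation}

Next, we turn to problem $(*)$. The classification in \cite[Theorem 5.5]{I3} was obtained under four simplifying assumptions, and \cite{I4} treats the case when $F_{1\bar1}$ is independent of $z_1$. Invariants and normal forms of general real-analytic rigid hypersurfaces in ${\mathfrak C}_{2,1}$ were constructed in \cite{FMT}, \cite{CFMT}. The work closest to ours is that of O.~Makhmali and D.~Sykes \cite{MS}. They identify the quotients of the flat model by transversal symmetries with twistor bundles of the special symplectic connections of \cite{CS} (see \cite[Proposition 4.5]{MS}), and they study the moduli spaces of these structures and of their germs.

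Our second result, Theorem \ref{classif}, solves $(*)$ in terms of defining equations. It gives a closed-form equation for every germ and says exactly when two of these equations are equivalent. The method behind this theorem is not new. Straightening a transversal symmetry is how rigid spheres in $\CC^2$ were found in \cite{S}, \cite{ES} (see also \cite{SSE}, \cite{KSS}), the passage to the symmetry algebra underlies \cite{MS}, and we normalize the symmetry as in \cite{CS}.

The explicit form of the classification allows us to settle the questions of \cite{I3}. In Section \ref{location} we locate the solutions of \eqref{monge} within it. In particular, the converse of Theorem \ref{flatness} fails even up to rigid equivalence. Our third result, Theorem \ref{rational}, concerns the question in \cite[Remark 5.8]{I3} of whether every CR-flat rigid germ is rigidly equivalent to the graph of a rational function. We find all germs equivalent to graphs of algebraic functions and prove that only \eqref{gm} is equivalent to the graph of a rational one. To our knowledge, Theorems \ref{flatness} and \ref{rational} and the equations of Theorem \ref{classif} have not appeared before.

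\section{Preliminaries}\label{prelim}

Let $M\in{\mathfrak C}_{2,1}$ be given by \eqref{rigideq}, with $F_{1\bar1}>0$. Write $z,\chi,t,s$ for $z_1,\bar z_1,z_2,\bar z_2$. As subscripts, these four letters denote derivatives. Set
$$
h:=F_{z\chi},\quad P:=h^{-2/3},\quad k:=-F_{t\chi}/h,\quad l:=\bar k.
$$
Levi degeneracy is the Monge-Amp\`ere equation $F_{ts}=klh$, and the kernel of $\partial\bar\partial F$ is spanned by $\partial_t+k\partial_z$ and its conjugate. By 2-nondegeneracy, $S=-l_z$ vanishes nowhere (see \cite[Section 5]{I3}). The identity $h_t+(kh)_z=0$ and its conjugate read
\begin{equation}
Pk_z-\tfrac32P_zk=\tfrac32P_t,\qquad Pl_\chi-\tfrac32P_\chi l=\tfrac32P_s.\label{linear}
\end{equation}
Combining them with $F_{ts\chi}=-(kh)_s=(klh)_\chi$, we get
\begin{equation}
k_s+lk_\chi=0,\qquad l_t+kl_z=0.\label{transport}
\end{equation}

Conditions \eqref{scond} hold if and only if $k$ is an affine function of $(z,\chi)$ for every $t$. Indeed, they say that the nonzero function $k_\chi$ is independent of $z,\chi$, and differentiating the first equation in \eqref{transport} twice in $\chi$ then gives $l_{\chi\chi}=0$.

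We use two facts from \cite[Section 5]{I3}. First, \eqref{monge} is equivalent to $P_{zzz}=0$. As $P$ is real, this means that $P$ is a polynomial of degree at most 2 in each of $z$, $\chi$, with coefficients smooth in $t$. Second, if \eqref{scond} holds, then $M$ is CR-flat if and only if \eqref{monge} holds.

We now recall the homogeneous model. On $\CC^5$ consider the bilinear form and the conjugation
$$
\langle x,x'\rangle:=2x_3x_3'-x_1x_5'-x_5x_1'-x_2x_4'-x_4x_2',\qquad \sigma x:=(\bar x_2,\bar x_1,\bar x_3,\bar x_5,\bar x_4).
$$
On the $\sigma$-fixed vectors the form has signature $(3,2)$. Let $G\simeq{\rm SO}(3,2)$ be the group of linear maps of determinant 1 that preserve the form and commute with $\sigma$, and let $\g$ be its Lie algebra. Put
$$
\Q:=\{[x]\in\CC{\mathbb P}^4:\langle x,x\rangle=0\},\qquad \Gamma:=\{[x]\in\Q:\langle x,\sigma x\rangle=0,\ [\sigma x]\ne[x]\},
$$
and $o:=(1:0:0:0:0)\in\Gamma$. The following is known (see \cite[Sections 1, 2]{IZ} and \cite[Theorems 4.5, 4.7]{KZ}):
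\begin{itemize}
\item $G$ acts transitively on $\Gamma$, and $\Gamma$ is locally CR-equivalent to $M_0$;
\item every smooth CR-isomorphism between domains in $\Gamma$ is induced by an element of $G$;
\item every smooth infinitesimal CR-automorphism of a domain in $\Gamma$ is induced by an element of $\g$.
\end{itemize}

\begin{lemma}\label{excflat}
The hypersurface $M_*$ is locally CR-equivalent to $\Gamma$.
\end{lemma}

\begin{proof}
Choose a $\sigma$-fixed basis in whose coordinates the quadratic form is $\ell_5^2-\ell_1\ell_2-\ell_3\ell_4$. The formula
\begin{equation}
\ell=\bigl(e^{-iz_3}(1+z_1z_2),\ e^{iz_3},\ -ie^{-iz_3}z_1,\ -ie^{iz_3}z_2,\ 1\bigr)\label{excmap}
\end{equation}
defines a locally biholomorphic map $\CC^3\to\Q$, and $\ell_1\bar\ell_2+\ell_3\bar\ell_4$ is the expression in square brackets in \eqref{exceptional}. On $M_*$ this expression has real part 1 and is not real. Hence $M_*$ is mapped into $\Gamma$.
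\end{proof}

\section{Proof of Theorem \ref{flatness}}\label{main}

We will establish a more precise statement.

\begin{proposition}\label{dichotomy}
Under the assumptions of Theorem {\rm\ref{flatness}}, every nonempty open subset of $M$ contains a point at which the germ of $M$ is rigidly equivalent either to a germ satisfying both \eqref{monge} and \eqref{scond}, or to a germ of $M_*$.
\end{proposition}

By Section \ref{prelim}, germs of both kinds are CR-flat. Thus the proposition shows that the CR-curvature of $M$ vanishes over a dense set, and the theorem follows by continuity.

In proving the proposition we may pass to any nonempty open subset. We do so without comment, and in particular assume that each function of interest vanishes either identically or nowhere. Dependence on $t$ is smooth, not necessarily holomorphic, and is usually suppressed.

The idea is that $k$ and $l$ are algebraic in $z$, so that one can study their singularities. Suppose that $P_z\not\equiv0$ and put $y:=\sqrt P$. The first equation in \eqref{linear} has a solution $A$ that is polynomial in $z$, with coefficients rational in $\chi$. To see this, regard $P$ as a polynomial in $z$ and let ${\mathcal L}:=P\partial_z-\frac32P_z$.
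\begin{itemize}
\item If $P$ is linear, then ${\mathcal L}$ is bijective on polynomials of degree $\le1$.
\item If $P$ has two distinct roots, then ${\mathcal L}$ is bijective on polynomials of degree $\le3$.
\item If $P$ has a double root $m$, then $P_t$ lies in the span of ${\mathcal L}(1)$ and ${\mathcal L}(z-m)$.
\end{itemize}
The function $(k-A)/y^3$ is annihilated by $\partial_z$, hence is holomorphic in $\chi$. Therefore
\begin{equation}
k=A+C(\chi)y^3,\qquad l=B+D(z)y^3,\label{kl}
\end{equation}
where $B,D$ are the conjugates of $A,C$. Here $B$ is polynomial in $\chi$ with coefficients rational in $z$.

It follows that $k$ and $l$ extend holomorphically to independent values of $z,\chi$, smoothly in $t$. Equations \eqref{linear} and \eqref{transport} persist, and from now on $z$ and $\chi$ are independent. By \eqref{transport} we have
\begin{equation}
l=-k_s/k_\chi,\label{quotient}
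\end{equation}
so for fixed $\chi,t$ both $l$ and $D$ lie in the field $\CC(z,y)$. Two distinct quadratic extensions of $\CC(z)$ meet in $\CC(z)$. Hence
\begin{equation}
\hbox{if the set of roots of $P(\cdot,\chi)$ varies with $\chi$, then $D$ and $C$ are rational.}\label{ratD}
\end{equation}

Whenever a smooth function $z_0(t)$ has been chosen, we write
\begin{equation}
w:=z-z_0,\qquad \xi:=\chi-\bar z_0,\qquad n:=(z_0)_s.\label{wxin}
\end{equation}

\begin{lemma}\label{affine}
If $k_{zz}\equiv0$, then \eqref{scond} holds. This is the case, in particular, if $P_z\equiv0$.
\end{lemma}

\begin{proof}
The second assertion is clear from \eqref{linear}. If $k_{zz}\equiv0$, then $k$ is affine in $z$ with coefficients holomorphic in $\chi$, and $l$ is affine in $\chi$. By \eqref{quotient}, $l$ is a nonconstant M\"obius function of $z$. If $k_{z\chi}\equiv0$, then $l$ is affine in $z$, so $k_{\chi\chi}\equiv0$ and \eqref{scond} holds.

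Suppose that $k_{z\chi}\ne0$. Then $l$ has a pole at the root $z_0$ of $k_\chi$. Taking two values of $\chi$, we see that the coefficients of $l$ as an affine function of $\chi$ are rational in $z$. Hence $z_0$ does not depend on $\chi$, and $l=\lambda(\chi)+\lambda^*(\chi)/w$ with $\lambda,\lambda^*$ affine. Conjugating and using the vanishing of $k_\chi$ at $w=0$, we obtain
$$
l=\lambda(\chi)+\mu\xi/w,\qquad k=\bar\lambda(z)+\bar\mu w/\xi,\qquad \mu=\mu(t)\ne0.
$$
At $w=0$ the coefficient of $1/\xi$ in $k_s+lk_\chi$ is $-\bar\mu(n+\mu)$, so $n=-\mu$.

Write $P=w^j\varphi(\xi)+O(w^{j+1})$, where $\varphi$ is a nonzero polynomial. The coefficient of $w^{j-1}$ in the second equation of \eqref{linear} gives $\xi\varphi'=(\frac23-j)\varphi$. This is impossible, since $\frac23-j$ is not an integer.
\end{proof}

\begin{lemma}\label{quadratic}
If $P_{zz}\ne0$ and $k_{zz}\ne0$, then there is a holomorphic function $m(t)$ such that, after $z$ is replaced by $(z-m)^{-2}$, the new function $P$ satisfies $P_{zz}\equiv0$.
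\end{lemma}

\begin{proof}
Write $P=p\,(z-m)^2+q$, where $p\ne0$, $m$ and $q$ are rational in $\chi$ and smooth in $t$. Continue $y$ analytically in $z$ to a neighborhood of $\infty$. This yields two branches if $q\ne0$ and one if $q\equiv0$, and each is an odd function of $z-m$. Identities \eqref{linear}, \eqref{transport}, with $l$ given by \eqref{quotient}, are algebraic in $z$ and therefore persist.

On each branch $kh=A/y^3+C$ has a finite limit $\kappa(\chi,t)$ at $\infty$. Suppose that $\kappa\equiv0$ on every branch. Then $k$ is a polynomial in $z$ of degree at most 2, and the coefficient of $z^3$ in \eqref{linear} gives $k_{zz}=0$, contrary to the assumption. So we may fix a branch with $\kappa\ne0$.

Define a local coordinate $\eta$ at $\infty$, odd in $z-m$, by $\eta^2=\int_\infty^z h\,dz$. Since $h_t=-(kh)_z$, we have
$$
(\partial_t+k\partial_z)\eta^2=\kappa.
$$
Expand \eqref{quotient} as $l=\sum_{j\ge j_0}\lambda_j\eta^j$. The coefficients are smooth in $(\chi,t)$ on an open set where the order of $k_\chi$ at $\infty$ is constant. The second equation in \eqref{transport} becomes
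$$
(\lambda_j)_t+\tfrac12(j+2)\kappa\,\lambda_{j+2}=0\quad\hbox{for all $j\in{\mathbb Z}$.}
$$
By induction starting from $j<j_0$, we get $\lambda_j=0$ whenever $j$ is negative or odd. Thus $l$ is bounded near $\infty$ and even in $z-m$. Write $l=l^0+l^1y^3$, where $l^0,l^1$ are rational in $z$ and $l^1:=0$ if $q\equiv0$. Then $l^0$ is even and $l^1$ is odd in $z-m$.

We claim that $m_\chi\equiv0$. Suppose not, and fix $t$. By \eqref{ratD}, $D$ is rational. If $q\ne0$, then $D=l^1$ is odd about every point $m(\chi)$, so it is periodic, hence constant, hence zero. If $q\equiv0$, then $y^3$ is polynomial in $z$. In both cases \eqref{kl} shows that $l$ is rational in $z$, with poles in a finite set $\Sigma\subset\CC$ independent of $\chi$. Choose $\chi$ with $2m(\chi)\notin\Sigma+\Sigma$. Being even in $z-m$ and bounded at $\infty$, the function $l$ then has no poles. This contradicts $l_z\ne0$ and proves the claim.

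Finally, $l^0$ itself satisfies the second equation in \eqref{linear}, as one sees by taking the part rational in $z$. The left-hand side is even in $z-m$, while the odd part of $P_s$ is $-2p\,m_s(z-m)$. Hence $m$ is holomorphic in $t$. Take $z_0=m$ in \eqref{wxin}. Since $P$ is real and even in $w$, it is a combination of $1,w^2,\xi^2,w^2\xi^2$. Passing to the coordinate $w^{-2}$ multiplies $h$ by $|w|^6/4$. This replaces $P$ by $4^{2/3}P/(w^2\xi^2)$, which is affine in $w^{-2}$.
\end{proof}

We will now complete the proof of Proposition \ref{dichotomy}. By the two lemmas we may assume that $P$ has degree exactly 1 in $z$ and that $k_{zz}\ne0$. Then $A$ is affine in $z$ and $C\ne0$. If $D$ is rational, we substitute \eqref{kl} into $k_s+lk_\chi=0$, use the fact that $B$ solves \eqref{linear}, and separate the parts rational and irrational in $z$. This gives
\begin{gather}
A_s+BA_\chi+\tfrac12DP^2(2C'P+3CP_\chi)=0,\label{even}\\
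C_s+(BC+DA)_\chi=0.\label{odd}
\end{gather}
There are three cases.
\smallskip

{\bf Case 1.} Let $P_{z\chi}\equiv0$. Then \eqref{ratD} applies, and $A$, $B$ are affine in $(z,\chi)$. Thus $A_s+BA_\chi$ is affine in $z$. By \eqref{even}, for generic $\chi$ it has a double zero at the root of $P$, so it vanishes. Hence $2C'P+3CP_\chi=0$. The coefficient of $z$ gives $C'=0$, and then $C=0$. So this case does not occur.
\smallskip

In the remaining cases $P=\alpha(w\xi-\rho)$ for a suitable $z_0(t)$ and real functions $\alpha(t)\ne0$, $\rho(t)$. Put $\gamma:=\alpha_t/\alpha$ and $\beta:=\rho_t+3\gamma\rho$. Substitution into \eqref{linear} verifies that
$$
A=(z_0)_t-3\gamma w+\frac{3\bar nw+\beta}{\xi}-\frac{2\bar n\rho}{\xi^2}.
$$
Consequently,
\begin{equation}
\begin{aligned}
A_s+BA_\chi={}&n_t+3\gamma n-3\gamma_sw+\frac{3(\bar n)_sw-3|n|^2+\beta_s}{\xi}-\frac{2(\bar n\rho)_s}{\xi^2}\\
&+\left(\frac{3\bar nw+\beta}{\xi^2}-\frac{4\bar n\rho}{\xi^3}\right)\left(3\bar\gamma\xi-\frac{3n\xi+\bar\beta}{w}+\frac{2n\rho}{w^2}\right).
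\end{aligned}\label{long}
\end{equation}

{\bf Case 2.} Let $\rho\equiv0$. Rewrite \eqref{kl} as $k=A+\tilde C(\chi)w^{3/2}$, $l=B+\tilde D(z)\xi^{3/2}$, where $\tilde C$, $\tilde D$ are conjugate. Let $V_1$ be the span of $w^{1/2},w,w^{3/2}$ and $V_2$ the span of $1,\xi^{-1/2}$. Fix $t$ and work modulo sums of products $f(z)g(\chi)$ with $f\in V_1$ or $g\in V_2$, that is, in the tensor product of the two quotient spaces. By \eqref{long}, the equation $k_s+lk_\chi=0$ gives
$$
\bigl(w^{3/2}\tilde D\bigr)\otimes\bigl(\xi^{3/2}\tilde C'\bigr)=12|n|^2\,\bigl(1\otimes\xi^{-1}\bigr).
$$
If $n\ne0$, then $w^{3/2}\tilde D\in\delta+V_1$ for some $\delta\in\CC$. Conjugating and differentiating, we get $\xi^{3/2}\tilde C'\in-\frac32\bar\delta\xi^{-1}+V_2$. Thus $-\frac32|\delta|^2=12|n|^2$, which is absurd.

Therefore $z_0$ is holomorphic. After $z$ is replaced by $w^{-1/2}$ we have $P_z\equiv0$, and Lemma \ref{affine} yields the first alternative of the proposition.
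\smallskip

{\bf Case 3.} Let $\rho\ne0$. Then \eqref{ratD} applies. By \eqref{long}, $w^2(A_s+BA_\chi)$ is a polynomial in $w$ of degree at most 3. Hence, by \eqref{even}, for generic $\chi$ the product
$$
w^2D\cdot\bigl[(2\xi C'+3C)w-2\rho C'\bigr]
$$
is a polynomial in $w$ of degree at most 1.

No nonzero rational function satisfies $2(\xi-\xi_1)C'+3C=0$ with $\xi_1$ constant. So the bracket has degree 1, and $w^2D$ is bounded at $\infty$. In particular, $C'\not\equiv0$. The same observation now shows that the root of the bracket varies with $\chi$. Thus $w^2D$ has no poles, and
$$
D=\delta/w^2,\qquad C=\bar\delta/\xi^2,\qquad \delta=\delta(t)\ne0.
$$

The last term in \eqref{even} now equals $|\delta|^2\alpha^3(w\xi-\rho)^2(4\rho-w\xi)/(2w^2\xi^3)$. The coefficients of $w^{-2}\xi^{-3}$, $w^{-2}\xi^{-2}$, $w\xi^{-1}$ and $w$ in \eqref{even} give, in turn,
\begin{equation}
|\delta|^2\alpha^3\rho=4|n|^2,\quad \rho_t+3\gamma\rho=0,\quad n_t+3\gamma n=0,\quad 6\gamma_s=-|\delta|^2\alpha^3.\label{coeffs}
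\end{equation}
By \eqref{odd} we have $(BC+DA)_{z\chi}=0$, so the coefficient of $1/(w\xi)$ in $BC+DA$ vanishes:
\begin{equation}
\Re(\delta\bar n)=0.\label{phase}
\end{equation}

It follows from \eqref{coeffs} that $n\ne0$ and that $\alpha^3\rho$ is a positive constant. As $P>0$ for $\chi=\bar z$, both $\alpha$ and $\rho$ are positive. Moreover, $\varphi:=\bar n/\rho$ is holomorphic, and $R:=\rho|\varphi|^2$ satisfies Liouville's equation $(\ln R)_{ts}=2R$. Hence locally $R=|g'|^2/(g+\bar g)^2$ for a holomorphic function $g(t)$ with $\Re g>0$ and $g'\ne0$.

Take $(\varphi z/g',g)$ as the new $(z,t)$ and put $T:=t+s$. Then $\rho=n=T^{-2}$. After adding a holomorphic function of $t$ to $z$ we have $z_0=-1/T$, and after multiplying $F$ by a positive constant we have $\alpha^3\rho=1$. These changes are affine in $z$, so they preserve the assumptions of Case 3. By \eqref{coeffs} and \eqref{phase}, $\delta=2i\varepsilon/T^2$ with $\varepsilon=\pm1$. With $Y:=\sqrt{T^2w\xi-1}$ we obtain
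$$
F_{z\chi}=h=\frac{T^2}{Y^3},\qquad F_{t\chi}=-Ah+\frac{2i\varepsilon}{T^2\xi^2}.
$$

Compare $F$ with $\tilde F:=4\varepsilon\arg w-4\arctan Y$. Since $Tw=1+z_1(z_2+\bar z_2)$ has modulus $\sqrt{1+Y^2}$, the graph of $\varepsilon\tilde F/8$ is an open piece of $M_*$. By Lemma \ref{excflat}, $\tilde F$ satisfies the Monge-Amp\`ere equation.

We have $\tilde F_\chi=(2i\varepsilon-2/Y)/\xi$, whence $\tilde F_{z\chi}=F_{z\chi}$. Therefore $\tilde F_{t\chi}-F_{t\chi}$ is independent of $z$. Since $\xi_t=-T^{-2}$, this difference is also $Y$ times a rational function of $z$, so it vanishes. The Monge-Amp\`ere equation then gives $\tilde F_{ts}=F_{ts}$. Thus $F-\tilde F$ is pluriharmonic, and the second alternative holds. This proves Proposition \ref{dichotomy} and Theorem \ref{flatness}.\qed

\section{Classification of CR-flat rigid hypersurfaces}\label{classification}

The space $i\g$ consists of the matrices
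\begin{equation}
N=\begin{pmatrix}
a&b&2c&d&0\\
-\bar b&-\bar a&-2\bar c&0&-d\\
f&-\bar f&0&-\bar c&c\\
r&0&-2\bar f&\bar a&-b\\
0&-r&2f&\bar b&-a
\end{pmatrix},\qquad a,b,c,f\in\CC,\quad d,r\in\RR.\label{matrix}
\end{equation}
We say that $N$ is \emph{normalized} if $r=1$, $f=0$ and $a\in\RR$. For such $N$, let $M(a,b,c,d)$ be the germ at the origin defined by
\begin{equation}
\bigl(0,\,-\bar z_1^2,\,2\bar z_1,\,-1,\,\bar z_2\bigr)\ e^{(z_3+\bar z_3)N}\ \bigl(1,\,-z_2,\,z_1,\,0,\,z_1^2\bigr)^{\top}=0.\label{normalform}
\end{equation}
The germ $M(0,0,0,0)$ is that of \eqref{gm}.

\begin{theorem}\label{classif}
For all $a,d\in\RR$ and $b,c\in\CC$, the germ $M(a,b,c,d)$ is a CR-flat rigid germ in ${\mathfrak C}_{2,1}$. Every CR-flat rigid germ in ${\mathfrak C}_{2,1}$ is rigidly equivalent to one of these. The germs $M(a,b,c,d)$ and $M(a',b',c',d')$ are rigidly equivalent if and only if
\begin{equation}
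(a',b',c',d')=\bigl(|\mu|^2a,\ \mu^2b,\ \mu|\mu|^2c,\ |\mu|^4d\bigr)\quad\hbox{for some $\mu\in\CC^*$.}\label{action}
\end{equation}
\end{theorem}

\begin{proof}
Let $N$ be normalized and let $v(z_1,z_2)$ be the column vector in \eqref{normalform}. Then $\langle v,v\rangle=0$. The functions $x_2/x_1$, $x_3/x_1$, $x_4/x_1$ are coordinates on $\Q$ at $o$, and $r=1$, so
\begin{equation}
\Psi(z_1,z_2,z_3):=[e^{z_3N}v(z_1,z_2)]\label{psi}
\end{equation}
is a biholomorphism $(\CC^3,0)\to(\Q,o)$. As $N$ is skew with respect to $\langle\,,\rangle$ and anticommutes with $\sigma$, we have
$$
\langle e^{z_3N}v,\sigma e^{z_3N}v\rangle=\langle e^{(z_3+\bar z_3)N}v,\sigma v\rangle.
$$
This real-valued function is the left-hand side of \eqref{normalform}, and its derivative in $\Re z_3$ at 0 is $-2$. Hence $M(a,b,c,d)=\Psi^{-1}(\Gamma)$ is a real-analytic CR-flat rigid germ in ${\mathfrak C}_{2,1}$.

Now let $M$ be any CR-flat rigid germ and choose a CR-isomorphism $\phi:(M,0)\to(\Gamma,o)$. It carries $\partial/\partial\Im z_3$ to the vector field induced by $iN$ for some $N\in i\g$. We call $N$ a \emph{generator} of $M$. This field is transversal to the complex tangent space $\{dx_4=0\}$ at $o$, so $r\ne0$. By \eqref{psi}, every normalized matrix is a generator of the corresponding germ $M(a,b,c,d)$.

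Let $H\subset G$ be the stabilizer of $o$. We claim that germs $M,M'$ with generators $N,N'$ are rigidly equivalent if and only if $N'$ is a real multiple of $gNg^{-1}$ for some $g\in H$. A rigid equivalence multiplies $\partial/\partial\Im z_3$ by a constant and induces an element of $H$, which gives one implication. Conversely, suppose that $\psi:=\phi'^{-1}\circ g\circ\phi$ carries $\partial/\partial\Im z_3$ to $\lambda\,\partial/\partial\Im z_3$. Then the CR-functions $\psi_1$, $\psi_2$, $\psi_3-\lambda z_3$ on $M$ are independent of $\Im z_3$, so they are holomorphic functions of $z_1,z_2$. The map $(\psi_1,\psi_2)$ is nondegenerate, since it is induced by $\psi$ on the local orbit spaces. Hence $\psi$ extends to a rigid equivalence, and the claim is proved.

It remains to find the orbits. Grade $i\g$, and hence $\g$, by giving the parameters $r$, $f$, $a$, $b$, $c$, $d$ the degrees $-2,-1,0,0,1,2$. Every element of $H$ can be written as $g_\mu\exp(X_2)\exp(X_1)$, where $X_j\in\g$ has degree $j$ and
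$$
g_\mu:={\rm diag}(\mu,\bar\mu,1,\bar\mu^{-1},\mu^{-1}),\quad\mu\in\CC^*
$$
(cf.~\cite[Section 2]{IZ}). Indeed, if $e_j$ is the standard basis, an element of $H$ multiplies $e_1$ and $e_2=\sigma e_1$ by some $\mu$ and $\bar\mu$. It preserves the flag ${\rm span}(e_1,e_2)\subset{\rm span}(e_1,e_2,e_3)\subset\CC^5$ and acts on the successive quotients as $g_\mu$ does.

Scale $N$ so that $r=1$, and let $c_1\in\CC$, $d_2\in\RR$ be the parameters of $-iX_1$, $-iX_2$. Conjugation by $\exp(X_1)$ preserves $r$ and adds $-i\bar c_1$ to $f$. Conjugation by $\exp(X_2)$ preserves $r$, $f$ and adds $id_2$ to $a$. Hence exactly one pair $X_1,X_2$ makes $N$ normalized. It follows that two normalized matrices give equivalent germs if and only if $N'=|\mu|^2g_\mu Ng_\mu^{-1}$ for some $\mu$, which is \eqref{action}.
\end{proof}

Thus, apart from \eqref{gm}, the classes of germs form a 4-dimensional quotient of $S^5$ by a circle action. We also obtain a positive answer to the question in \cite[Remark 2.7]{I4} (for rigid spheres in $\CC^2$, see \cite{IM}):

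\begin{corollary}
Every smooth CR-flat rigid hypersurface in ${\mathfrak C}_{2,1}$ is real-analytic.
\end{corollary}

For later use, put $\Delta:=a^2-|b|^2$. Expanding the determinant, for normalized $N$ we get
\begin{equation}
\det(\lambda-N)=\lambda\Bigl[\lambda^4-2(\Delta+d)\lambda^2+(\Delta-d)^2+8a|c|^2-8\Re(b\bar c^2)\Bigr].\label{charpoly}
\end{equation}

\section{Equation \eqref{monge} and the classification}\label{location}

First, we identify the class of CR-flat germs introduced in \cite[Section 5]{I3}.

\begin{proposition}\label{ranktwo}
The germ $M(a,b,c,d)$ is rigidly equivalent to a germ satisfying \eqref{scond} if and only if $c=0$ and $d=\Delta$, that is, if and only if its generator has rank $2$.
\end{proposition}

\begin{proof}
The last two rows of a normalized matrix are independent, and they span the other rows exactly when $c=0$ and $d=\Delta$.

Define $\nu(z_1,z_2)$ by $z_1=\nu+z_2\bar\nu$. For $a\in\RR$, $b\in\CC$ put
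$$
q(\nu):=2a|\nu|^2-2\Re(b\nu^2),\qquad \omega_q:=\frac{d\nu\wedge d\bar\nu}{(1+4q(\nu))^{3/2}}.
$$
Since $\partial\bar\partial F$ determines a germ up to rigid equivalence, it suffices to prove two assertions:
\begin{itemize}
\item[(i)] a CR-flat germ satisfying \eqref{scond} is rigidly equivalent to a germ with $\partial\bar\partial F=\omega_q$ for some $a,b$;
\item[(ii)] $M(a,b,0,\Delta)$ is rigidly equivalent to a germ with $\partial\bar\partial F=\omega_q$.
\end{itemize}
Indeed, if $\partial\bar\partial F=\omega_q$, then $k=\bar\nu$, so \eqref{scond} holds.

To prove (i), note that the leaves of the kernel of $\partial\bar\partial F$ are the graphs of holomorphic solutions of $dz_1/dz_2=k$. Along rays in the $z_2$-plane this is a real-affine differential equation. So the leaf through $(\nu,0)$ is $z_1=\alpha\nu+\beta\bar\nu+\gamma$, where $\alpha,\beta,\gamma$ are holomorphic in $z_2$, $\alpha(0)=1$, $\beta(0)=\gamma(0)=0$ and $\beta'(0)=k_\chi(0)\ne0$. In the coordinates $(z_1-\gamma)/\alpha$, $\beta/\alpha$ the leaves are the lines $z_1=\nu+z_2\bar\nu$. Being closed, $\partial\bar\partial F$ then equals $R(\nu)^{-3/2}d\nu\wedge d\bar\nu$ for a positive function $R$, and
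$$
P=(1-|z_2|^2)^{2/3}R(\nu).
$$
The germ is CR-flat and satisfies \eqref{scond}, so $P_{zzz}=0$. This means that $(\partial_\nu-\bar z_2\partial_{\bar\nu})^3R=0$ for all small $z_2$. Hence $R$ is a polynomial of degree at most 2, and we scale $F$ so that $R(0)=1$.

For $\lambda\in\CC$, pass to the coordinates $z_1/(1-\lambda z_1)$, $(z_2-\bar\lambda z_1)/(1-\lambda z_1)$. The leaves keep their form, with a new parameter $\tilde\nu$ given by $\nu=\tilde\nu/L$, where $L:=1+2\Re(\lambda\tilde\nu)$. The Jacobian of this map is $L^{-3}$, so $R$ is replaced by $L^2R(\tilde\nu/L)$. For a suitable $\lambda$ this polynomial has no linear term, which proves (i).

To prove (ii), let $c=0$ and $d=\Delta$. The linear forms $x_3$, $U_1:=x_1-ax_4+bx_5$ and $U_2:=x_2+\bar bx_4-ax_5$ vanish on the image of $N$. Hence $Z_1:=x_3/U_1$ and $Z_2:=U_2/U_1$, pulled back by \eqref{psi}, depend only on $z_1,z_2$, and they are coordinates at $0\in\CC^2$. For small $\zeta\in\CC$ the complex curve
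$$
\tau\mapsto x=\bigl(1,\ \tau,\ \zeta+\tau\bar\zeta,\ \bar\zeta(\zeta+\tau\bar\zeta),\ \zeta(\zeta+\tau\bar\zeta)\bigr),\quad |\tau|<1,
$$
lies in $\Gamma$, so it is tangent to the Levi kernel. On it $\zeta U_1+\bar\zeta U_2=(1-q(\zeta))x_3$. Therefore the leaves of the kernel of $\partial\bar\partial F$ are the lines
$$
Z_1=\nu+Z_2\bar\nu,\qquad \nu=\zeta/(1-q(\zeta)),
$$
and it is enough to compute $\partial\bar\partial F$ on the surface $\tau=0$.

The form $\theta:=d\Im z_3+i\partial F-i\bar\partial F$ annihilates the complex tangent spaces and equals 1 on $\partial/\partial\Im z_3$. Hence $\theta=\langle dx,\sigma x\rangle/\langle iNx,\sigma x\rangle$, which for $\tau=0$ is $i(\bar\zeta d\zeta-\zeta d\bar\zeta)/(1+q(\zeta))$. As $d\theta=-2i\partial\bar\partial F$, we find
$$
\partial\bar\partial F=\frac{d\zeta\wedge d\bar\zeta}{(1+q(\zeta))^2}.
$$
This equals $\omega_q$, because
\[
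d\nu\wedge d\bar\nu=\frac{1+q(\zeta)}{(1-q(\zeta))^3}\,d\zeta\wedge d\bar\zeta,\qquad 1+4q(\nu)=\frac{(1+q(\zeta))^2}{(1-q(\zeta))^2}.\qedhere
\]
\end{proof}

\begin{remark}\label{single}
If $F_{1\bar1}$ is independent of $z_1$, then \eqref{monge} and \eqref{scond} hold (see Lemma \ref{affine}), and the function $R$ above is constant. Hence all the germs in \cite[Theorem 5.5]{I3} and \cite[Theorem 2.5]{I4} are rigidly equivalent to the single germ \eqref{gm}.
\end{remark}

\begin{corollary}\label{mongeclass}
If a rigid germ in ${\mathfrak C}_{2,1}$ satisfies \eqref{monge}, then its generator either has rank $2$, or is diagonalizable with eigenvalues $0,i\lambda,i\lambda,-i\lambda,-i\lambda$ for some $\lambda>0$. Both cases occur.
\end{corollary}

\begin{proof}
The germ is CR-flat by Theorem \ref{flatness}. Since $G$ is transitive on $\Gamma$, the generators at nearby points are conjugate under $G$. Now apply Propositions \ref{dichotomy} and \ref{ranktwo}, and read off the generator of $M_*$ from \eqref{excmap}. The two cases are realized by \eqref{gm} and by the function $\tilde F$ of Section \ref{main}.
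\end{proof}

\begin{remark}
Neither implication left open in \cite[Remark 5.3]{I3} extends from tubes to rigid hypersurfaces, even up to rigid equivalence. The graph of $\tilde F$ satisfies \eqref{monge} and is CR-flat, so its Pocchiola invariant $W$ vanishes. However, its generator has rank 4, so \eqref{scond} fails in all rigid coordinates.

Furthermore, by Corollary \ref{mongeclass}, equation \eqref{monge} fails in all rigid coordinates whenever \eqref{charpoly} has simple roots. This is the generic situation. For example, for $M(1,0,0,4)$ the roots are $0,\pm1,\pm3$.
\end{remark}

\section{Algebraic and rational graphing functions}\label{algebraic}

We use the following theorem of M.~S.~Baouendi and L.~P.~Rothschild \cite{BR}: a local biholomorphism between holomorphically nondegenerate real-algebraic hypersurfaces in $\CC^n$, $n\ge2$, is algebraic. It applies here because 2-nondegeneracy implies holomorphic nondegeneracy.

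\begin{theorem}\label{rational}
The germ $M(a,b,c,d)$ is rigidly equivalent to a germ whose graphing function is
\begin{itemize}
\item[{\rm(i)}] algebraic, if and only if $d=-\Delta$ and $\Delta^2+2a|c|^2=2\Re(b\bar c^2)$, where $\Delta=a^2-|b|^2$;
\item[{\rm(ii)}] rational, if and only if $a=b=c=d=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{charpoly}, the condition in (i) says that $N$ is nilpotent. In that case \eqref{normalform} is a polynomial equation, so $F$ is algebraic.

Conversely, let $M$ be an equivalent germ with algebraic graphing function $F$. Compose the equivalence with \eqref{psi} and rescale $N$. We obtain a biholomorphism $\Psi:(\CC^3,0)\to(\Q,o)$ that takes $M$ into $\Gamma$ and satisfies
$$
\Psi(z_1,z_2,z_3)=e^{z_3N}\Psi(z_1,z_2,0).
$$
By \cite{BR}, $\Psi$ is algebraic. Let $\lambda$ be an eigenvalue of $N$, and let $L_\lambda$, $L_0$ be nonzero linear forms with $L_\lambda N=\lambda L_\lambda$ and $L_0N=0$. Neither vanishes identically on $\Q$. The algebraic function $(L_\lambda/L_0)\circ\Psi$ is $e^{\lambda z_3}$ times a nonzero function of $z_1,z_2$. Hence $\lambda=0$, which proves (i).

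The sufficiency in (ii) is shown by \eqref{gm}. Suppose now that $F$ is rational, so that $N$ is nilpotent and $\Psi$ is algebraic. Consider
$$
\Phi(u,x,x'):=\langle e^{uN}x,x'\rangle,\qquad X:=\{\Phi=0\}\subset\CC\times\Q\times\Q.
$$
The substitution $x\mapsto e^{uN}x$ identifies $X$ with $\CC\times\{\langle x,x'\rangle=0\}$. The second factor is a bundle of irreducible quadratic cones over $\Q$, so $X$ is an irreducible algebraic variety.

Let $Z_1,Z_2,Z_3$ be the components of $\Psi^{-1}$, and put $Z_j^*(x'):=\overline{Z_j(\sigma x')}$. These functions are algebraic. Near $(o,\sigma o)$ define
$$
u_0(x,x'):=2F\bigl(Z_1(x),Z_1^*(x'),Z_2(x),Z_2^*(x')\bigr)-Z_3(x)-Z_3^*(x').
$$
For $x'=\sigma x$ the number $u_0$ is real and $[e^{u_0N/2}x]\in\Gamma$, so $\Phi(u_0,x,x')=0$. The set $\{x'=\sigma x\}$ is maximally totally real, hence this identity holds for all $(x,x')$ near $(o,\sigma o)$. As $X$ is irreducible, over a generic point of $\Q\times\Q$ every root of $\Phi$ is a branch of $u_0$.

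Assume that $\langle Nx,Nx\rangle\not\equiv0$ on $\Q$. Choose $[p]\in\Q$ such that $\langle Np,Np\rangle\ne0$ and all branches of all $Z_j$, $Z_j^*$ are holomorphic near $[p]$. Since $F$ is rational, every branch of $u_0$ is then single-valued and meromorphic near $([p],[p])$.

We work in an affine chart of $\Q$ at $p$. We have
$$
\Phi(u,p,p)=-\tfrac12\langle Np,Np\rangle u^2+O(u^3),
$$
so near $(0,p,p)$ the function $\Phi$ is a unit times a Weierstrass polynomial of degree 2 in $u$. The roots $u_1,u_2$ of this polynomial are meromorphic and bounded, hence holomorphic. Thus $\Phi$ is a unit times $(u-u_1)(u-u_2)$, and its Hessian at $(0,p,p)$ has rank at most 2.

On the other hand, the function $x'\mapsto\Phi(0,p,x')=\langle p,x'\rangle$ on $\Q$ has Hessian of rank 3 at $p$. Indeed, by homogeneity under the complex orthogonal group it suffices to check this at $o$, where in the chart $x_1'=1$ the function is $x_2'x_4'-(x_3')^2$. This is a contradiction.

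Hence $\langle N^2x,x\rangle$ vanishes on $\Q$. So $N^2$ is a scalar matrix and, being nilpotent, is zero. For normalized $N$ the first four entries of the fourth row of $N^2$ are $2a$, $2b$, $2c$, $d+\Delta$. Therefore $a=b=c=d=0$.
\end{proof}

\begin{remark}
In view of Remark \ref{single}, the rationality result of \cite[Corollary 5.7]{I3} extends to no further equivalence class. It fails even under conditions \eqref{monge} and \eqref{scond}. By Proposition \ref{ranktwo}, both $M(1,1,0,0)$ and $M(1,0,0,1)$ satisfy these conditions in suitable coordinates. The first germ admits an algebraic graphing function but no rational one, and the second admits no algebraic one.
\end{remark}

\end{document}
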